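% Claude. Autonomous unpublished manuscript
\input amstex
\magnification=\magstep1
\baselineskip=13pt
\documentstyle{amsppt}
\vsize=8.7truein \CenteredTagsOnSplits \NoRunningHeads
\def\den{\operatorname{den}}
\def\UU{\Cal U}
\topmatter

\title A short proof of zero-freeness for the partition function of dense subsets \endtitle
\abstract For an $n \times n$ complex symmetric matrix $Z=(z_{ij})$, let $P_m(Z)$ be the sum of $\exp\bigl\{\sum_{\{i,j\} \subset S} z_{ij}\bigr\}$ over the $m$-subsets $S \subset \{1, \ldots, n\}$. Barvinok and Della Pella proved that for every $0<\delta<1$ there is $\eta>0$ such that $P_m(Z) \ne 0$ whenever $|\Re\thinspace z_{ij}| \leq \delta/(m-1)$, $|\Im\thinspace z_{ij}| \leq \eta/(m-1)$ and $n/m$ is large enough. We give a short proof by an induction that involves angles only. It needs no assumption on $n/m$ and gives $\eta={2 \over 3}(1-\delta)^{3/2}$. Consequently, their quasi-polynomial approximation of the partition function of dense $m$-subsets in a graph extends to all $2 \leq m \leq n$.
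\endabstract
\endtopmatter
\document

\head 1. Introduction and main results \endhead

Consider a simple graph $G=(V,E)$ on the set $V=\{1, \ldots, n\}$ and an integer $2 \leq m \leq n$. The {\it density} $\sigma(S)$ of an $m$-subset $S \subset V$ is the number of edges inside $S$ divided by ${m \choose 2}$. Since the sets of density 1 are the cliques, maximizing $\sigma(S)$ is NP-hard. See \cite{B+10} and the introduction of \cite{BD20} for results on approximating the maximum.

\subhead (1.1) Partition function \endsubhead Barvinok \cite{Ba15} proposed to replace the maximum by the average
$$\den_m(G; \gamma)={n \choose m}^{-1} \sum\Sb S \subset V \\ |S|=m \endSb e^{\gamma m \sigma(S)}, \quad \text{where} \quad \gamma>0.$$
The number $(\gamma m)^{-1} \ln \den_m(G; \gamma)$ bounds the highest density from below, and the bound improves as $\gamma$ grows. He approximated $\den_m(G; \gamma)$ in quasi-polynomial time for small $\gamma$. Barvinok and Della Pella \cite{BD20} then reached every fixed $\gamma<1$, assuming that $n/m$ is large enough. Their algorithm rests on a theorem about complex zeros, and the purpose of this note is to give a short proof of that theorem.

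\subhead (1.2) Multivariate partition function \endsubhead For an $n \times n$ complex symmetric matrix $Z=(z_{ij})$, let
$$P_m(Z)=\sum\Sb S \subset V \\ |S|=m \endSb \exp\left\{ \sum_{\{i,j\} \subset S} z_{ij} \right\}.$$
Here and below $\{i,j\}$ is an unordered pair of distinct indices, so we may take $z_{ii}=0$. Let $Z_0$ be the matrix with entries $\gamma/(m-1)$ on the edges of $G$ and $-\gamma/(m-1)$ on the non-edges. For $Z=Z_0$ the inner sum equals $\gamma m \sigma(S)-\gamma m/2$, and therefore
$$\den_m(G; \gamma)=e^{\gamma m/2} {n \choose m}^{-1} P_m(Z_0). \tag1.2.1$$

\proclaim{(1.3) Theorem} Let $0<\delta<1$ and let $\eta={2 \over 3}(1-\delta)^{3/2}$. If $2 \leq m \leq n$ and the entries of an $n \times n$ complex symmetric matrix $Z=(z_{ij})$ satisfy
$$\left|\Re\thinspace z_{ij}\right| \ \leq \ {\delta \over m-1} \quad \text{and} \quad \left|\Im\thinspace z_{ij}\right| \ \leq \ {\eta \over m-1} \quad \text{for all} \quad i \ne j,$$
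then $P_m(Z) \ne 0$.
\endproclaim

This contains the main result of \cite{BD20}, Theorem 1.3 there, which has the same conclusion for some $\eta(\delta)>0$ under the extra assumption $n \geq \omega(\delta) m$. (Throughout, we use the numbering of the arXiv version of July 2018.) The extra assumption disappears from the algorithm as well.

\proclaim{(1.4) Corollary} Fix $0<\gamma<1$. Given a graph $G$ with $n$ vertices, an integer $2 \leq m \leq n$ and $0<\epsilon<1$, one can compute $\ln \den_m(G; \gamma)$ within additive error $\epsilon$ in $n^{O(\ln m-\ln \epsilon)}$ arithmetic operations.
\endproclaim

\subhead (1.5) Comparison with earlier work \endsubhead We keep the strategy of \cite{Ba15} and \cite{BD20}, which is to show by induction that the sum over the sets containing a vertex $i$ and the sum over the sets containing a vertex $j$ form an angle of at most $\theta$. From \cite{BD20} we also take the idea of bounding the angle by integrating a logarithmic derivative, with real and imaginary parts estimated separately. It leads to the condition $2\delta \tan(\theta/2)<\theta$.

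In \cite{BD20}, one sum is deformed into the other by exchanging two rows and columns of $Z$. One row gives the main term (Lemma 3.1 there) and the other gives an error of order $m/n$ (Lemma 3.2). To control that error, the induction carries a second hypothesis, on ratios of absolute values, uses two previous levels at each step, and requires $n \geq \omega m$.

We write the two sums as $A+C$ and $B+C$, where $C$ accounts for the sets containing both $i$ and $j$, and we do not try to show that $C$ is small. It suffices that $A$, $B$ and $C$ lie in one sector of angle $\theta$. Comparing $A$ with $B$ produces the main term only. Comparing $C$ with $A$ or $B$ takes no estimate at all: we allow arbitrary positive weights on the vertices and let one weight tend to 0 in the induction hypothesis. Thus the error term, the second hypothesis and the parameter $\omega$ never appear. In addition, the two geometric lemmas of \cite{BD20} are replaced by a short computation with $(a-b)/(a+b)$.

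The bound for the imaginary part of that fraction is in Lemma 2.2 of A. Barvinok and N. Barvinok \cite{BB21}, with a different proof. That paper also allows arbitrary real external fields, but it sums over the whole Boolean cube, where the term $C$ does not arise. Deleting a vertex by sending its weight to 0 is a standard operation on stable and sector-stable polynomials, cf\. \cite{A+21}. The recent method of Shao and Shi \cite{SS26}, which derives zero-freeness from couplings, concerns graphs of bounded degree, whereas here all pairs of vertices interact.

Sections 2 and 3 contain the proof of Theorem 1.3, which uses no outside results. In Section 4 we deduce Corollary 1.4.

\head 2. Preliminaries \endhead

\subhead (2.1) Functions $Q_k(I; x)$ \endsubhead Fix $Z$ and let $z_i=(z_{i1}, \ldots, z_{in})$ be its $i$-th row. For $I \subset V$, an integer $1 \leq k \leq |I|$ and $x=(x_1, \ldots, x_n) \in {\Bbb C}^n$, let
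$$Q_k(I; x)=\sum\Sb S \subset I \\ |S|=k \endSb \exp\left\{ \sum_{i \in S} x_i + \sum_{\{i,j\} \subset S} z_{ij} \right\},$$
so that $P_m(Z)=Q_m(V; 0)$. The derivative $\partial_i=\partial/\partial x_i$ selects the terms with $i \in S$. Hence
$$\sum_{i \in I} \partial_i Q_k(I; x)=k Q_k(I; x) \tag2.1.1$$
and, for $i \in I$ and $k<|I|$,
$$\partial_i Q_{k+1}(I; x)=e^{x_i} Q_k\bigl(I \setminus \{i\};\ x+z_i\bigr). \tag2.1.2$$

We write $\angle(u,v) \in [0, \pi]$ for the angle between non-zero complex numbers $u$ and $v$. For $0<\theta \leq \pi/2$, a {\it $\theta$-sector} is the set $\{0\} \cup \{u:\ |\arg u| \leq \theta/2\}$ or any rotation of it about 0. It is a convex cone, and a sum of its non-zero elements is non-zero.

\proclaim{(2.2) Lemma} Let $0<\theta \leq \pi/2$ and let $u_1, \ldots, u_N$ be non-zero complex numbers with $\angle(u_i, u_j) \leq \theta$ for all $i, j$.
\roster
\item The numbers $u_1, \ldots, u_N$ lie in one $\theta$-sector.
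\item For real $c_1, \ldots, c_N \in [-1, 1]$, the ratio $L(c)=\sum_l c_l u_l \big/ \sum_l u_l$ satisfies
$$\left|\Re\thinspace L(c)\right| \ \leq \ 1 \quad \text{and} \quad \left|\Im\thinspace L(c)\right| \ \leq \ \tan{\theta \over 2}.$$
\endroster
\endproclaim
\demo{Proof} Rotate so that $u_1>0$. Then all arguments lie in $[-\pi/2, \pi/2]$, so $\angle(u_i,u_j)=|\arg u_i-\arg u_j|$. The largest and the smallest argument therefore differ by at most $\theta$, which is Part (1).

The numbers $a=\sum_l (1+c_l)u_l$ and $b=\sum_l (1-c_l)u_l$ lie in the same sector, so $\psi=\angle(a,b) \leq \theta$ (we let $\psi=0$ if $ab=0$). We have $L(c)=(a-b)/(a+b)$, whence
$$\Re\thinspace L(c)={|a|^2-|b|^2 \over |a+b|^2} \quad \text{and} \quad \left|\Im\thinspace L(c)\right|={2|a||b| \sin \psi \over |a+b|^2}.$$
The denominator $|a|^2+|b|^2+2|a||b|\cos\psi$ is at least $|a|^2+|b|^2$ and also at least $2|a||b|(1+\cos\psi)$. Since $\sin\psi/(1+\cos\psi)=\tan(\psi/2)$, we get Part (2).
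{\hfill \hfill \hfill} \qed
\enddemo

\head 3. Proof of Theorem 1.3 \endhead

\subhead (3.1) The statement to be proved by induction \endsubhead Let $\tau=\sqrt{1-\delta}$ and $\theta=2\arctan \tau$. Then $0<\theta<\pi/2$ and
$$2\delta \tan{\theta \over 2}+2\eta \ = \ 2\left(\tau-{\tau^3 \over 3}\right) \ \leq \ \theta. \tag3.1.1$$
For $k=1, \ldots, m$, consider the convex set
$$\UU_k=\left\{ x \in {\Bbb C}^n: \ \left|\Im\thinspace x_i\right| \ \leq \ {m-k \over m-1}\thinspace \eta \quad \text{for all} \quad i \right\}.$$
The real parts of the coordinates are unrestricted. For $Z$ as in Theorem 1.3, if $x \in \UU_{k+1}$ then $x+z_i \in \UU_k$ for every $i$. We prove the following for $k=1, \ldots, m$.

\proclaim{Statement $(H_k)$} For every $I \subset V$ with $|I| \geq k$ and every $x \in \UU_k$, the numbers $\partial_i Q_k(I; x)$, $i \in I$, are non-zero and their pairwise angles are at most $\theta$.
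\endproclaim

By (2.1.1) and Part (1) of Lemma 2.2, Statement $(H_k)$ implies that for the same $I$ and $x$,
$$Q_k(I; x) \ne 0 \quad \text{and} \quad \angle\bigl(Q_k(I; x),\ \partial_j Q_k(I; x)\bigr) \ \leq \ \theta \quad \text{for all} \quad j \in I. \tag3.1.2$$
In particular, $(H_m)$ gives $P_m(Z)=Q_m(V; 0) \ne 0$, which is the theorem.

\subhead (3.2) The induction \endsubhead For $k=1$ the numbers in question are $e^{x_i}$, and their pairwise angles are at most $2\eta \leq \theta$.

Assume $(H_k)$ for some $k<m$, and let $|I| \geq k+1$ and $x \in \UU_{k+1}$. If $|I|=k+1$, then $Q_{k+1}(I; x)$ is a single exponential and $\partial_i Q_{k+1}(I;x)$ equals it for every $i \in I$, so there is nothing to prove. Otherwise, pick distinct $i, j \in I$ and let $J=I \setminus \{i,j\}$, so that $|J| \geq k$. We write
$$\partial_i Q_{k+1}(I; x)=A+C \quad \text{and} \quad \partial_j Q_{k+1}(I; x)=B+C,$$
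where $A$, $B$ and $C$ collect the terms of $Q_{k+1}(I;x)$ for which $S \cap \{i,j\}$ is $\{i\}$, $\{j\}$ and $\{i,j\}$ respectively. Explicitly,
$$\gather A=e^{x_i} Q_k(J;\ x+z_i), \qquad B=e^{x_j} Q_k(J;\ x+z_j), \\ C=e^{x_i}\thinspace \partial_j Q_k\bigl(I \setminus \{i\};\ x+z_i\bigr). \endgather$$
All three numbers are non-zero by $(H_k)$ and (3.1.2). We show that their pairwise angles are at most $\theta$.

\medskip
{\it The angle between $A$ and $B$.} For $0 \leq t \leq 1$, the point $y(t)=x+tz_i+(1-t)z_j$ lies in $\UU_k$. Hence $Q_k(J; y(t)) \ne 0$, and Lemma 2.2 applies to the numbers $u_l=\partial_l Q_k(J; y(t))$, $l \in J$. Choosing a continuous branch of the logarithm and using (2.1.1), we get
$${d \over dt} \ln Q_k\bigl(J; y(t)\bigr)=k\thinspace {\sum_{l \in J} (z_{il}-z_{jl}) u_l \over \sum_{l \in J} u_l}={k \over m-1}\left(2\delta L(c)+2\eta \sqrt{-1}\thinspace L(c')\right),$$
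where $c_l, c_l' \in [-1,1]$ are defined by $(m-1)(z_{il}-z_{jl})=2\delta c_l+2\eta\sqrt{-1}\thinspace c_l'$. By Lemma 2.2, the imaginary part of this derivative is at most ${k \over m-1}\left(2\delta\tan{\theta \over 2}+2\eta\right)$ in absolute value. We integrate over $t$ and add the angle between $e^{x_i}$ and $e^{x_j}$. In view of (3.1.1), this gives
$$\angle(A,B) \ \leq \ {k \over m-1}\left(2\delta\tan{\theta \over 2}+2\eta\right)+{m-1-k \over m-1}\thinspace 2\eta \ \leq \ \theta.$$

\medskip
{\it The angles formed with $C$.} By (2.1.2), we have $A+C=e^{x_i} Q_k\bigl(I \setminus \{i\};\ x+z_i\bigr)$, so (3.1.2) gives $\angle(A+C,\ C) \leq \theta$. This holds at every point of $\UU_{k+1}$. For $s>0$, replacing $x_j$ by $x_j+\ln s$ keeps $x$ in $\UU_{k+1}$, leaves $A$ unchanged and multiplies $C$ by $s$. Hence
$$\angle(A+sC,\ C) \ \leq \ \theta \quad \text{for all} \quad s>0.$$
Since $A \ne 0$, letting $s \to 0$ we obtain $\angle(A,C) \leq \theta$. Exchanging $i$ and $j$, we obtain $\angle(B,C) \leq \theta$.

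\medskip
By Part (1) of Lemma 2.2, the numbers $A$, $B$ and $C$ lie in one $\theta$-sector. Then $A+C$ and $B+C$ are non-zero elements of that sector, so the angle between them is at most $\theta$. This proves $(H_{k+1})$ and completes the proof of Theorem 1.3.
{\hfill \hfill \hfill} \qed

\subhead (3.3) Remark \endsubhead The proof works for any $\delta, \eta>0$ such that $2\delta\tan(\theta/2)+2\eta \leq \theta$ for some $0<\theta \leq \pi/2$. This includes every pair supplied by the proof in \cite{BD20}, which requires $2\delta\tan(\theta/2)+5\eta<\theta$. Moreover, since $\UU_m={\Bbb R}^n$, the theorem remains true with arbitrary positive weights $e^{x_i}$ on the vertices.

\head 4. Computing the partition function \endhead

The passage from Theorem 1.3 to Corollary 1.4 is the interpolation method of Section 2.2 of \cite{Ba16}, and we include it for completeness. As in Lemma 2.1 of \cite{Ba26}, we work directly with an exponential sum rather than with a polynomial. We use the classical inequality of Carath\'eodory: if $f(w)=\sum_{k \geq 1} f_k w^k$ is holomorphic and $\Re\thinspace f(w) \leq M$ for $|w|<1$, then $|f_k| \leq 2M$ for all $k$.

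\subhead (4.1) Proof of Corollary 1.4 \endsubhead Let $\delta=(1+\gamma)/2$, let $\eta$ be as in Theorem 1.3, and let
$$g(t)={n \choose m}^{-1} P_m(tZ_0).$$
Then $g(0)=1$ and, by (1.2.1), we need to approximate $\ln g(1)$. Theorem 1.3 and the triangle inequality give
$$0 \ < \ |g(t)| \ \leq \ e^{m/2} \quad \text{whenever} \quad |\Re\thinspace t| \leq {\delta \over \gamma} \quad \text{and} \quad |\Im\thinspace t| \leq {\eta \over \gamma}. \tag4.1.1$$

Choose $0<\alpha \leq 1$ with $\delta \tan(\pi \alpha/4) \leq \eta$ and, using principal branches, define
$$\phi(w)={\delta \over \gamma} \cdot {(1+w)^{\alpha}-(1-w)^{\alpha} \over (1+w)^{\alpha}+(1-w)^{\alpha}} \quad \text{for} \quad |w|<1.$$
Since $(1+w)/(1-w)$ has positive real part, the angle between $(1+w)^{\alpha}$ and $(1-w)^{\alpha}$ is at most $\pi\alpha/2$. By Lemma 2.2, the function $\phi$ is holomorphic and maps the unit disc into the rectangle of (4.1.1). On the interval $[0,1)$ it is real, with $\phi(0)=0$ and $\phi(w) \to \delta/\gamma>1$ as $w \to 1$. Hence $\phi(\rho)=1$ for some $0<\rho<1$ depending on $\gamma$ alone.

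Let $f(w)=\ln g(\phi(w))=\sum_{k \geq 1} f_k w^k$ be the branch with $f(0)=0$. Then $f(\rho)=\ln g(1)$. By (4.1.1), we have $\Re\thinspace f \leq m/2$ in the unit disc, so $|f_k| \leq m$ and
$$\left| \ln g(1)-\sum_{k=1}^r f_k \rho^k \right| \ \leq \ {m \rho^{r+1} \over 1-\rho} \ \leq \ \epsilon \quad \text{for some} \quad r=O(\ln m-\ln \epsilon).$$

It remains to compute $f_1, \ldots, f_r$. For a pair $p=\{i,j\}$, write $z_p$ for the corresponding entry of $Z_0$. Then
$$g^{(k)}(0)={n \choose m}^{-1} \sum\Sb S \subset V \\ |S|=m \endSb \Bigl( \sum_{p \subset S} z_p \Bigr)^k={n \choose m}^{-1} \sum_{p_1, \ldots, p_k} {n-\nu \choose m-\nu} z_{p_1} \cdots z_{p_k},$$
where the last sum runs over the sequences of $k$ pairs with $\nu=|p_1 \cup \ldots \cup p_k| \leq m$. It has at most $n^{2k}$ terms, so we obtain $g^{(k)}(0)$ for all $k \leq r$ in $n^{O(r)}$ operations. Composing the power series of the logarithm, of $g$ and of $\phi$, truncated at degree $r$, we get $f_1, \ldots, f_r$ in a number of further operations polynomial in $r$.
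{\hfill \hfill \hfill} \qed

\Refs
\widestnumber\key{AAAA}

\ref\key{A+21} \by Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong \paper Fractionally log-concave and sector-stable polynomials: counting planar matchings and more \inbook Proceedings of the 53rd ACM Symposium on Theory of Computing \yr 2021 \endref

\ref\key{Ba15} \by A. Barvinok \paper Computing the partition function for cliques in a graph \jour Theory of Computing \vol 11 \yr 2015 \pages 339--355 \endref

\ref\key{Ba16} \by A. Barvinok \book Combinatorics and Complexity of Partition Functions \bookinfo Algorithms and Combinatorics, 30 \publ Springer \publaddr Cham \yr 2016 \endref

\ref\key{Ba26} \by A. Barvinok \paper On the dependence of the zero-free region of a partition function on the external field \paperinfo preprint arXiv:2608.03687 \yr 2026 \endref

\ref\key{BB21} \by A. Barvinok and N. Barvinok \paper More on zeros and approximation of the Ising partition function \jour Forum of Mathematics, Sigma \vol 9 \yr 2021 \finalinfo arXiv:2005.11232 \endref

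\ref\key{BD20} \by A. Barvinok and A. Della Pella \paper Testing for dense subsets in a graph via the partition function \jour SIAM Journal on Discrete Mathematics \vol 34 \yr 2020 \pages 308--327 \finalinfo preprint version: {\it Searching for dense subsets in a graph via the partition function}, arXiv:1807.02054, July 2018 \endref

\ref\key{B+10} \by A. Bhaskara, M. Charikar, E. Chlamtac, U. Feige and A. Vijayaraghavan \paper Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph \inbook Proceedings of the 42nd ACM Symposium on Theory of Computing \yr 2010 \endref

\ref\key{SS26} \by S. Shao and K. Shi \paper Coupling independence implies zero-freeness \paperinfo preprint arXiv:2610.12456 \yr 2026 \endref

\endRefs
\enddocument
\end
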